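# The optimal logarithmic loss in the Lecué–Mendelson lower bound for empirical risk minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a target function has several best approximations in a class $F$. Lecué and Mendelson showed that, for a nearby target, empirical risk minimization has excess risk at least of order $\delta^2H/\sqrt n$. Here $H$ is the Gaussian width of the losses of the best approximations, and $\delta$ is an oscillation radius. They suggested that the factor $\delta^2$ should not appear. We determine the correct factor for the expected excess risk: it is $1/\log(1/\delta)$. We also prove a bound that does not involve $\delta$ and loses only the logarithm of a ratio of two Gaussian widths. One family of examples shows that both logarithms are necessary, even if arbitrary vanishing perturbations of the target are allowed.

## 1. Introduction

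### 1.1 Setting

Let $(\Omega,\mu)$ be a probability space, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(\mu)$. Write $Pf=\int f\,d\mu$, and let $P_n$ be the empirical measure of an i.i.d. sample $X_1,\dots,X_n$ from $\mu$. For $S\subset L_2(\mu)$, let $w(S)$ be the expected supremum of the canonical Gaussian process on $S$.

Throughout, $F$ is a $\mu$-Donsker class of functions bounded by $1$, and $|T|\le1$. We assume the usual measurability of suprema and estimators. Put
$$\ell_f=(f-T)^2,\qquad R(f)=P\ell_f,\qquad R^*=\inf_FR .$$
The $L_2$-closure $\bar F$ is compact. The set of *oracles* is $V=\{f\in\bar F:R(f)=R^*\}$. For $f^*\in V$, set
$$Q=\{\ell_f-\ell_{f^*}:f\in V\},\qquad H=w(Q),\qquad \sigma=\operatorname{diam}Q .$$
Neither $H$ nor $\sigma$ depends on $f^*$. Using $\bar F$ instead of $F$ can only increase $H$. We assume $H>0$. Considering two-point subsets of $Q$ gives
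$$\sigma\le\sqrt{2\pi}\,H. \tag{1}$$

Let $T_n\to T$ uniformly. An *empirical risk minimizer* (ERM) is a sequence $\hat f_n\in F$ such that
$$P_n(\hat f_n-T_n)^2\le\inf_{f\in F}P_n(f-T_n)^2+\tau_n/\sqrt n$$
for some deterministic $\tau_n\to0$. Its scaled excess risk is
$$\mathcal E_n=\sqrt n\,\Big(\|\hat f_n-T_n\|^2-\inf_{f\in F}\|f-T_n\|^2\Big).$$
The worst behaviour of ERM near $T$ is measured by
$$\mathcal R(F,T)=\sup\ \limsup_{n\to\infty}\mathbb E\,\mathcal E_n,$$
where the supremum is over all such sequences $T_n$ and all ERMs.

### 1.2 Previous results

Mendelson [2] showed that, when there are several oracles, suitable targets $T_n$ give $\mathcal E_n\ge c$ with constant probability, for a problem-dependent $c>0$. Lecué and Mendelson quantified this constant using
$$\operatorname{osc}_n(F,f^*,\delta)=\mathbb E\sup_{f\in F,\ \|f-f^*\|\le\delta}\Big|\frac1{\sqrt n}\sum_{i=1}^ng_i(f-f^*)(X_i)\Big|,$$
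where the $g_i$ are independent standard Gaussians.

**Theorem (Lecué–Mendelson [1, Theorem 1.1]).** *Let $f^*\in F$ be an oracle, and suppose that $\operatorname{osc}_n(F,f^*,\delta)\le\eta H$ for all large $n$. Let $T_n=(1-\lambda_n)T+\lambda_nf^*$ with $\lambda_n=C_2H/\sqrt n$. Then, for large $n$, with probability at least $C_1$,*
$$\mathcal E_n\ge C_2\,H\,\delta^2\,\|T-f^*\| .$$
*Here $\eta,C_1,C_2$ are absolute constants, and $H$ is computed from the oracles in $F$.*

We have stated the hypotheses used in their proof. The printed statement assumes that $F$ is pre-Gaussian, although the proof invokes the Donsker property. It also has the more restrictive condition $\operatorname{osc}_n\le C_2H/\sqrt n$.

To my knowledge, this is the best general lower bound for the problem. Its authors point out that the factor $\delta^2$ can ruin the bound, "whereas it seems that it should not appear in the lower bound".

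For *linear* stochastic optimization with Gaussian observations and an unrestricted mean, Yang and Yuan [3, Proposition 2.1] recently showed that the minimax regret is equivalent to a Gaussian width divided by $\sqrt n$. They also compute local minimax limits when the whole data distribution may vary. These results do not settle the present problem. Here $\mu$ is fixed and only the target moves, so a perturbation acts linearly on $f$, while the sampling noise is quadratic in $f$. Theorem 3 below shows that equivalence with the width fails in this setting.

### 1.3 New results

We use two parameters.

**Admissible radii.** Call $\delta>0$ *admissible at* $f^*\in V$ if
$$w\big(\{\ell_f-\ell_{f^*}:f\in V,\ \|f-f^*\|<\delta\}\big)\le H/2 .$$
With $D=\max_{f\in V}\|f-f^*\|$, an admissible radius satisfies $\delta\le D\le2$.

Admissibility follows from the Lecué–Mendelson condition with $\eta\le1/8$. Indeed, the finite-dimensional central limit theorem gives
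$$w(\{f\in F:\|f-f^*\|\le\delta\})\le\liminf_n\operatorname{osc}_n(F,f^*,\delta).$$
Now pass to the closure and apply the Sudakov–Fernique inequality, using $|\ell_f-\ell_{f'}|\le4|f-f'|$.

**Width ratio.** Call a bounded function $a$ a *dominating weight* if
$$\|\ell_f-\ell_{f'}\|\le\|a(f-f')\|\qquad\text{for all }f,f'\in V .$$
Put $\kappa=w(aV)/H$. Sudakov–Fernique gives $1\le\kappa<\infty$. The weight $a\equiv4$ is always allowed and gives $\kappa=4w(V)/H$.

**Theorem 1.** *Let $k\ge1$ be an integer. Let $A$ be either*

*(a) $A=D/\delta$, where $\delta$ is admissible at some $f^*\in V$; or*

*(b) $A=\kappa$, for some dominating weight.*

*Put*
$$b_k=\frac{H}{8k\,(128A^2)^{1/k}} .$$
*There is a bounded function $h$ such that, for $T_n=T+h/(2\sqrt n)$, every ERM satisfies*
$$\liminf_n\mathbb E\,\mathcal E_n\ge2b_k,\qquad \liminf_n\mathbb P(\mathcal E_n>b_k)\ge1-\exp\Big(-\frac{H^2}{128k^2\sigma^2}\Big).$$
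*In case (a), the targets have the Lecué–Mendelson form $T_n=(1-\lambda_n)T+\lambda_nf^*$, with $\lambda_n=t/\sqrt n$ for some $t>0$.*

By (1), the probability bound is at least $1-\exp(-1/(256\pi k^2))$. Thus $k=1$ recovers the order of the bound in [1]. Any fixed $k$ replaces $\delta^2$ by $\delta^{2/k}$, with a probability depending only on $k$. The probability bound tends to $1$ as $H/(k\sigma)\to\infty$.

The choice $k=\lceil\log(128A^2)\rceil\le6\log(eA)$ gives the lower bound in the next corollary. The upper bound is routine and is proved in Lemma 6.

**Corollary 2.** *For every admissible radius and every dominating weight,*
$$\frac{H}{66\,\log\big(e\min\{D/\delta,\ \kappa\}\big)}\ \le\ \mathcal R(F,T)\ \le\ H .$$

The logarithmic bound always holds in expectation. It also holds, up to a factor $2$, with constant probability when $H\gtrsim\sigma\log(eA)$. Without that condition, we claim only a probability of order $1/\log^2(eA)$.

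Neither logarithm can be improved.

**Theorem 3.** *For every integer $K\ge648$ there are a finite probability space and a compact class $F$, with $T=0$ and $V=F$, such that:*

1. *For all $n$ and all $f^*\in F$, we have $\operatorname{osc}_n(F,f^*,4^{-K})\le81H/K$ and $D\le1$. In particular, $\delta=4^{-K}$ is admissible.*
2. *$4w(V)/H\le4^K$.*
3. *$\mathcal R(F,T)\le201\,H/K$.*

Hence, as $A\to\infty$, the infimum of $\mathcal R(F,T)/H$ over problems with $D/\delta\le A$ has order exactly $1/\log A$. The same holds for problems with $\kappa\le A$. In particular, there is no universal lower bound $cH/\sqrt n$, however the oracle and the vanishing perturbation are chosen.

Finally, the more general perturbations in Theorem 1(b) are needed. If all functions in $F$ take values in $\{\alpha,\beta\}$, then $\ell_f-\ell_{f'}=(\alpha+\beta-2T)(f-f')$. So one can take $\kappa=1$, and $H/66\le\mathcal R(F,T)\le H$. This linear case is the analogue of [3, Proposition 2.1]. Even here, the targets of [1] can lose an unbounded factor.

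**Proposition 4.** *For every $K\ge1$ there is a finite $\{0,1\}$-valued class, with $T=0$, such that the following holds. For every oracle $f^*$ and every sequence $0\le\lambda_n\to0$, every ERM for $T_n=(1-\lambda_n)T+\lambda_nf^*$ satisfies $\limsup_n\mathbb E\,\mathcal E_n\le4H/K$.*

**Tools and related ideas.** We use Sudakov–Fernique, Gaussian concentration and the Gaussian Poincaré inequality [7], together with standard facts on Donsker classes [6]. Passing to a Gaussian limit follows [1]. Varying the strength of a penalty is related to Chatterjee's analysis of least squares [5] and to the integral decompositions of the width of convex sets by Pathak and Zhivotovskiy [4]. Averaging over a Gaussian perturbation is the familiar Bayesian device for lower bounds.

## 2. Reduction to a Gaussian problem

Let $Z$ be the centered Gaussian process with covariance $\operatorname{Cov}_\mu(\ell_f,\ell_{f'})$. The class $\{\ell_f:f\in F\}$ is Donsker, because Lipschitz transformations of bounded Donsker classes are Donsker [6, §2.10]. Thus $Z$ has a version with continuous paths on $\bar F$. On $V$, the process $Z_f-Z_{f^*}$ is the canonical process on $Q$, so $\mathbb E\max_VZ=H$.

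For $T_n\to T$ uniformly, define
$$e_n(f)=\sqrt n\Big(\|f-T_n\|^2-\inf_{f'\in F}\|f'-T_n\|^2\Big),$$
$$Z_n(f)=\sqrt n\,(P-P_n)\big[\ell_f-2(T_n-T)f\big].$$
Up to a term independent of $f$, the quantity $\sqrt nP_n(f-T_n)^2$ equals $e_n(f)-Z_n(f)$. Hence $\mathcal E_n=e_n(\hat f_n)$ and
$$Z_n(\hat f_n)-e_n(\hat f_n)\ge\sup_F(Z_n-e_n)-\tau_n. \tag{2}$$

For a bounded Donsker class, the suprema of the empirical processes are uniformly integrable, and the Rademacher averages normalized by $\sqrt n$ are bounded [6, §2.3]. By symmetrization and contraction, the part of $Z_n$ involving $T_n-T$ has expected supremum $O(\sup|T_n-T|)$. Therefore $Z_n$ converges weakly to $Z$ in $\ell^\infty(F)$, and $\sup_F|Z_n|$ is uniformly integrable.

Weak convergence to a tight limit is uniform over functions with a common bound and a common Lipschitz constant [6, §1.12]. Truncation then gives
$$\mathbb E\varphi_n(Z_n)-\mathbb E\varphi_n(Z)\to0 \tag{3}$$
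whenever the functions $\varphi_n:\ell^\infty(F)\to\mathbb R$ have a common Lipschitz constant.

For bounded $h$, put
$$m_h(f)=\max_{f'\in V}\langle h,f'\rangle-\langle h,f\rangle,\qquad \Psi_h(t)=\max_V\,(Z-t\,m_h),$$
$$r(h)=\min\{m_h(f): f\text{ maximizes }Z-m_h\text{ over }V\}.$$

**Lemma 5.** *Let $T_n=T+h/(2\sqrt n)$. Every ERM satisfies $\liminf_n\mathbb P(\mathcal E_n>y)\ge\mathbb P(r(h)>y)$ for all $y>0$, and $\liminf_n\mathbb E\mathcal E_n\ge\mathbb Er(h)$.*

*Proof.* Write $m=m_h$. If $S\subset\bar F$ is compact and meets $V$, and $\phi$ is continuous, then compactness gives
$$\max_S\big[\phi-\sqrt n(R-R^*)\big]\longrightarrow\max_{S\cap V}\phi. \tag{4}$$
Expanding the square shows that
$$e_n=\sqrt n(R-R^*)+m+\beta_n,\qquad \beta_n=\max_{\bar F}\big[-m-\sqrt n(R-R^*)\big]\ge0 .$$
By (4), $\beta_n\to0$. Also $e_n\ge m$.

Define the $2$-Lipschitz functional
$$\Gamma_n(z)=\sup_F(z-e_n)-\sup_{F\cap\{m\le y\}}(z-e_n).$$
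The second index set is nonempty because $F$ is dense in $\bar F$. If $\mathcal E_n\le y$, then $m(\hat f_n)\le y$, so (2) gives $\Gamma_n(Z_n)\le\tau_n$. By (4), almost surely,
$$\liminf_n\Gamma_n(Z)\ge\Gamma:=\max_V(Z-m)-\max_{V\cap\{m\le y\}}(Z-m).$$
Moreover, $\Gamma>0$ if and only if $r(h)>y$.

Fix $\eta>0$ and let $\chi(x)=\min\{1,(x/\eta-1)_+\}$. By (3) and Fatou's lemma,
$$\liminf_n\mathbb P(\mathcal E_n>y)\ge\liminf_n\mathbb E\chi(\Gamma_n(Z_n))\ge\mathbb E\chi(\Gamma)\ge\mathbb P(\Gamma\ge2\eta).$$
Let $\eta\downarrow0$. Integrating over $y$ and applying Fatou's lemma again gives the claim about expectations. ∎

Define
$$U(h)=2\,\mathbb E\big[\Psi_h(1/2)-\Psi_h(1)\big].$$

**Lemma 6.** *Let $T_n\to T$ uniformly. Every ERM satisfies $\limsup_n\mathbb E\mathcal E_n\le H$. If $V=F$, then also*
$$\mathbb E\mathcal E_n\le U(h_n)+o(1),\qquad h_n=2\sqrt n\,(T_n-T).$$

*Proof.* Choose deterministic $f_n\in F$ with $e_n(f_n)\to0$. By (2),
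$$\mathcal E_n\le Z_n(\hat f_n)-Z_n(f_n)+o(1).$$
Thus $\mathcal E_n$ is bounded in probability, and so $R(\hat f_n)\to R^*$ in probability. Since $\mathbb EZ_n(f_n)=0$, uniform integrability and (3) give, for every $\eta>0$,
$$\limsup_n\mathbb E\mathcal E_n\le\mathbb E\max\{Z_f:f\in\bar F,\ R(f)\le R^*+\eta\}.$$
The right side tends to $H$ as $\eta\downarrow0$, by compactness and dominated convergence.

If $V=F$, then $e_n=m_{h_n}$ exactly. Evaluating at $\hat f_n$ and using (2), we get
$$\max_F(Z_n-e_n/2)\ge\max_F(Z_n-e_n)-\tau_n+\mathcal E_n/2 .$$
Take expectations and apply (3). ∎

## 3. Proof of Theorem 1

**Lemma 7.** *Suppose that $h$ is bounded, $t_1>0$, $t_2=128A^2t_1$, and*
$$\mathbb E\Psi_h(t_1)-\mathbb E\Psi_h(t_2)\ge H/4. \tag{5}$$
*Then, for some $t\in[t_1,t_2]$,*
$$\mathbb Er(th)\ge2b_k,\qquad \mathbb P(r(th)\le b_k)\le\exp\Big(-\frac{H^2}{128k^2\sigma^2}\Big).$$

*Proof.* Let $\theta=(128A^2)^{1/k}$. By telescoping, some $t\in\{t_1,\theta t_1,\dots,\theta^{k-1}t_1\}$ satisfies
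$$\mathbb EY\ge\frac H{4k},\qquad\text{where } Y=\Psi_h(t)-\Psi_h(\theta t).$$
Evaluating $Z-\theta t\,m_h$ at the maximizer that defines $r(th)$ gives
$$\Psi_h(\theta t)\ge\Psi_h(t)-(\theta-1)\,r(th).$$
Hence $r(th)\ge Y/\theta$, which proves the first claim.

Replace $V$ in both maxima by a finite subset, keeping $m_h$ unchanged. Represent $Z_f-Z_{f^*}$ as $\langle g,\ell_f-\ell_{f^*}\rangle$, with $g$ standard Gaussian in a finite-dimensional space. Then $Y$ is a continuous piecewise affine function of $g$, and its gradients have the form $\ell_f-\ell_{f'}$. It is therefore $\sigma$-Lipschitz, and
$$\mathbb P(Y\le\mathbb EY-y)\le e^{-y^2/(2\sigma^2)}.$$
This inequality extends to $V$ by taking finite subsets increasing to a dense set. Choose $y=H/(8k)$. ∎

By Lemmas 5 and 7, it remains to verify (5) in each case. The perturbation in Theorem 1 is then $th$.

**Case (a).** Take $h=2(f^*-T)$. For $f\in V$, the identity $\|f-T\|=\|f^*-T\|$ gives $\langle h,f^*-f\rangle=\|f-f^*\|^2$. Thus $m_h(f)=\|f-f^*\|^2$ on $V$. The target $T+th/(2\sqrt n)$ has the stated form. Put
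$$t_1=\frac H{8D^2},\qquad t_2=\frac{16H}{\delta^2}.$$
Then $\mathbb E\Psi_h(t_1)\ge H-t_1D^2=7H/8$.

Replace $Z$ by $Z-Z_{f^*}$, which does not change these expectations. Let $S=\max_VZ$, and let $S_\delta\ge0$ be the supremum of $Z$ over $\{f\in V:\|f-f^*\|<\delta\}$. Then
$$\Psi_h(t_2)\le\max\{S_\delta,\ S-16H\}\le S_\delta+(S-16H)_+\le S_\delta+\frac{S^2}{64H}.$$
By the Poincaré inequality and (1), $\mathbb ES^2\le H^2+\sigma^2\le8H^2$. Admissibility now gives $\mathbb E\Psi_h(t_2)\le H/2+H/8$. This proves (5).

**Case (b).** Put $t_1=1/(4\kappa)$ and $t_2=32\kappa$. Choose a finite $V_0\subset V$ such that
$$w(aV_0)\ge\kappa H-\frac H{4t_2}.$$
Let $\xi$ be a standard Gaussian vector in $\operatorname{span}(aV_0)\subset L_2(\mu)$, independent of $Z$. Every realization of $h=a\xi$ is a bounded function.

Set $W_f=\langle h,f\rangle=\langle\xi,af\rangle$. Its increments have variance at most $\|a(f-f')\|^2$, with equality on $V_0$. Hence $w'=\mathbb E\max_VW$ satisfies
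$$\kappa H-\frac H{4t_2}\le w'\le\kappa H .$$
Averaging over both $\xi$ and $Z$, we have
$$\mathbb E\Psi_h(t)=\mathbb E\max_V(Z+tW)-tw'.$$
Jensen's inequality in $\xi$ gives $\mathbb E\Psi_h(t_1)\ge H-t_1\kappa H=3H/4$.

The increments of $Z+tW$ on $V$ have variance at most $(1+t^2)\|a(f-f')\|^2$. By Sudakov–Fernique,
$$\mathbb E\Psi_h(t_2)\le\Big(\sqrt{1+t_2^2}-t_2\Big)\kappa H+\frac H4\le\frac{\kappa H}{2t_2}+\frac H4\le\frac H2 .$$
So (5) holds on average over $\xi$, and hence for some realization of $\xi$. ∎

## 4. Proof of Theorem 3

The class has $K$ modes, each contributing equally to $H$. Mode $j$ needs $2^j$ rows to make its full contribution. Sign symmetry forces a perturbation to act on the rows essentially as a list of prices, and doubling all prices costs only about one mode's contribution.

One extra point keeps the class on a sphere. A perturbation at that point can reward the use of rows. A second copy of the coordinates ensures that any reward large enough to affect a mode also pins down that mode's continuous parameters.

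### 4.1 Construction

Put
$$\varepsilon=2^{-K},\qquad N=2^{K+1},\qquad s=\frac{\varepsilon}{2\sqrt{Nd}},\qquad \gamma=\frac1{\sqrt{2\pi}},$$
where the integer $d$ is sufficiently large in terms of $K$. The constants in $O_K(\sqrt d)$ below depend only on $K$. In particular, they do not depend on the perturbation.

Let $\Omega=\{o\}\sqcup\Omega_1\sqcup\Omega_2$, where $\Omega_1$ and $\Omega_2$ are copies of $[N]\times[d]$. Each point of $\Omega_1$ has mass $s^2$, and each point of $\Omega_2$ has mass $s^2/\varepsilon^2$. The point $o$ has the remaining mass $\mu_o=(3-\varepsilon^2)/4\in[1/2,3/4]$.

An *assignment* is a map $\omega:[N]\to\{0,1,\dots,K\}$ with $|\omega^{-1}(j)|\le2^j$ for every $j\ge1$. Row $x$ is *off* if $\omega(x)=0$. Otherwise it is *active in mode* $\omega(x)$. A *state* is a pair $(\omega,v)$, where $v$ specifies a vector $v_x\in[0,1]^d$ for each active row.

Given a state, define
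$$(u_{xi},\rho_{xi})=\begin{cases}(1,1),&x\text{ off},\\[2pt] \big(\tfrac12\sqrt{2^{-j}v_{xi}},\ \tfrac12v_{xi}\big),&x\text{ active in mode }j,\end{cases}$$
and
$$q=\sum_{x,i}(2-u_{xi}^2-\rho_{xi}^2)\in[0,2Nd].$$
Let $F$ consist of all functions $f$ such that, for some state,
$$|f|=u\ \text{ on }\Omega_1,\qquad |f|=\varepsilon\rho\ \text{ on }\Omega_2,\qquad f(o)=\sqrt{\tfrac14+s^2q/\mu_o}.$$
All choices of signs on $\Omega_1\cup\Omega_2$ are allowed.

Since $s^2q/\mu_o\le\varepsilon^2$, these functions are bounded by $1$. The class is compact, and it is Donsker because $\Omega$ is finite. Every $f\in F$ satisfies
$$\|f\|^2=2Nds^2+\mu_o/4=\varepsilon^2/2+\mu_o/4\le1/4 .$$
So for $T=0$ we have $V=F$ and $D\le1$.

Write $f(o)=\frac12+(s^2/\mu_o)\,\zeta(q)$. The function $\zeta$ is concave, and $\zeta'(q)=1/(2f(o))$. Hence
$$\tfrac12\le\zeta'\le1\qquad\text{on }[0,2Nd]. \tag{6}$$

### 4.2 The Gaussian process, and parts 1 and 2

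Both $H$ and $U(h)$ depend only on the increments of $Z$. These have the same law as the increments of $\sum_{y\in\Omega}\sqrt{\mu(y)}\,g_yf(y)^2$, with independent standard Gaussians $g_y$. Denote these Gaussians by $g_{xi}$ on $\Omega_1$, by $g'_{xi}$ on $\Omega_2$, and by $g_o$ at $o$. We may then take
$$\frac4sZ_f=G(\omega,v)+J(\omega,v),$$
where
$$G=\sum_{x\text{ active}}2^{-\omega(x)}\,g_x\cdot v_x,$$
$$J=4\sum_{x\text{ off}}\sum_ig_{xi}+4\varepsilon\sum_{x,i}g'_{xi}\rho_{xi}^2+\frac{4sq}{\sqrt{\mu_o}}\,g_o .$$
Since $\varepsilon N=2$ and $sq\le\varepsilon\sqrt{Nd}$,
$$\mathbb E\max|J|\le4N\sqrt d+8d+O_K(\sqrt d)\le9d. \tag{7}$$

Fix an assignment that fills every mode, which is possible since $\sum_{j\le K}2^j\le N$. Take $v_{xi}=\mathbf 1\{g_{xi}>0\}$. At this random state, $\mathbb EG=\gamma Kd$ and $\mathbb EJ=0$. Therefore
$$H\ge\gamma Ksd/4. \tag{8}$$

Expansion in an orthonormal basis of $L_2(\mu)$ and Cauchy–Schwarz give
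$$\operatorname{osc}_n(F,f^*,\delta)\le\delta\sqrt{|\Omega|},\qquad w(V)\le\tfrac12\sqrt{|\Omega|}.$$
By (8),
$$\sqrt{|\Omega|}\le2\sqrt{Nd}=8\cdot4^Ksd\le81\cdot4^KH/K .$$
This proves parts 1 and 2 of the theorem.

### 4.3 The effect of an arbitrary perturbation

Fix any $h:\Omega\to\mathbb R$. Since $Z_f$ depends only on the state, in computing $\Psi_h$ we may choose the signs of $f$ to maximize $\langle h,f\rangle$. With these signs, $(4/s)\langle h,f\rangle$ equals, up to an additive constant,
$$L(\omega,v)=-\sum_{x\text{ active}}\sum_i\big[\alpha_{xi}(1-u_{xi})+\alpha'_{xi}(1-\rho_{xi})\big]+B\,\zeta(q).$$
Here $\alpha_{xi},\alpha'_{xi}\ge0$ and $B\in\mathbb R$ are determined by $h$. Put
$$M=\max L-L,\qquad \Phi(t)=\mathbb E\max_{(\omega,v)}(G-tM).$$
By (7),
$$\frac4sU(h)\le2\big[\Phi(1/2)-\Phi(1)+18d\big]. \tag{9}$$
We will prove that
$$\Phi(1/2)-\Phi(1)\le22d. \tag{10}$$

Let $B_+$ and $B_-$ be the positive and negative parts of $B$. Define the *price* of row $x$ by
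$$\pi_x=\sum_i(\alpha_{xi}+\alpha'_{xi})+2dB_- .$$
Suppose that an off row $x$ is activated, in any available mode and with any $v_x$. The numbers $1-u_{xi}$ and $1-\rho_{xi}$ then lie in $[1/2,1]$. The quantity $q$ increases by an amount in $[d,2d]$. By (6), $\zeta(q)$ increases by an amount in $[d/2,2d]$. So the change in $L$ satisfies
$$-\pi_x\le\Delta L\le-\pi_x/4+2dB_+. \tag{11}$$
In particular, switching a row off lowers $L$ by at most $2dB_+$.

Call mode $j$ *low* if $2^jB_+\le1$, and *high* otherwise. Let $n_0=\sum_{j\text{ low}}2^j$ be the total capacity of the low modes. Summing geometric series gives
$$n_0B_+\le2,\qquad \sum_{j\text{ high}}2^{-j}\le2B_+. \tag{12}$$
Finally, define the deterministic function
$$\psi(t)=\max_\omega\sum_{x\text{ active}}\big(\gamma d\,2^{-\omega(x)}-t\pi_x\big),$$
where the maximum is over assignments that use only low modes.

**Step 1: $\psi(2t)\ge\psi(t)-d$ for $t>0$.**

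Take an optimal assignment for $\psi(t)$, with $N_j$ rows in mode $j$. Switch off the rows in mode $1$. For each $j\ge2$, move the $\lfloor N_j/2\rfloor$ cheapest rows of mode $j$ to mode $j-1$, and switch off the others.

The result is an assignment that uses only low modes. Its total price is at most half the original price. The sum $\sum_{x\text{ active}}2^{-\omega(x)}$ loses at most $1$ from the original mode $1$, and at most $2^{-j}$ from rounding in mode $j\ge2$. Thus the objective loses at most $\frac32\gamma d\le d$.

**Step 2: $\Phi(1)\ge\psi(1)-8d$.**

Let $\omega^\circ$ be optimal for $\psi(1)$. Start from a deterministic state that maximizes $L$. Switch off every row that is in a low mode or is active in $\omega^\circ$. There are at most $2n_0$ such rows, so by (11) and (12), $L$ decreases by at most $8d$.

Now activate the rows of $\omega^\circ$ in their prescribed modes, with $v_{xi}=\mathbf 1\{g_{xi}>0\}$. By (11), the resulting state has
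$$M\le8d+\sum_{x:\,\omega^\circ(x)\ne0}\pi_x .$$
Its rows in high modes are deterministic and contribute zero to $\mathbb EG$. Each newly activated row contributes $\gamma d\,2^{-\omega^\circ(x)}$. This proves the claim.

**Step 3: $\Phi(1/2)\le\psi(1/8)+11d$.**

Given a state $(\omega,v)$, let $(\omega^+,v^+)$ be obtained by switching off its rows in low modes. By (11) and (12),
$$M(\omega,v)\ge M(\omega^+,v^+)+\frac14\sum_{x\text{ in a low mode}}\pi_x-4d .$$
Therefore
$$(G-M/2)(\omega,v)\le2d+\sum_{x\text{ in a low mode}}\Big(2^{-\omega(x)}g_x\cdot v_x-\frac{\pi_x}8\Big)+(G-M/2)(\omega^+,v^+). \tag{13}$$
Since $g_x\cdot v_x\le\sum_i(g_{xi})_+$, the sum in (13) is at most
$$\psi(1/8)+\sum_{x=1}^N\Big|\sum_i(g_{xi})_+-\gamma d\Big| .$$
This bound does not depend on the state, and its expectation is at most $\psi(1/8)+N\sqrt d$.

It remains to bound the last term of (13). If there are no high modes, that term is nonpositive. Otherwise $B>0$. Fix an assignment $\omega^+$ that uses only high modes, and regard $L$ and $q$ as functions of its parameters $v$. Let $v^\circ=v^\circ(\omega^+)$ be a deterministic maximizer of $L(\omega^+,\cdot)$. Write $|\cdot|$ for the Euclidean norm.

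The function $L-B\zeta(q)$ is concave in $v$, because $u_{xi}$ is concave, $\rho_{xi}$ is affine, and $\alpha_{xi},\alpha'_{xi}\ge0$. Also, $q$ is an affine function minus $|v|^2/4$. Let $v_\lambda=\lambda v+(1-\lambda)v^\circ$, with $0<\lambda<1$. Concavity of $\zeta$ and (6) give
$$L(v^\circ)\ge L(v_\lambda)\ge\lambda L(v)+(1-\lambda)L(v^\circ)+\frac B8\lambda(1-\lambda)|v-v^\circ|^2 .$$
Rearranging, dividing by $\lambda$ and letting $\lambda\downarrow0$, we obtain
$$M(\omega^+,v)\ge L(v^\circ)-L(v)\ge\frac B8|v-v^\circ|^2 .$$
Complete the square in each row, and then use the capacity constraints and (12):
$$\begin{aligned}(G-M/2)(\omega^+,v)&\le G(\omega^+,v^\circ)+\frac4B\sum_{x\text{ active}}4^{-\omega^+(x)}|g_x|^2\\ &\le G(\omega^+,v^\circ)+8\max_x|g_x|^2 .\end{aligned}$$

Each $G(\omega^+,v^\circ(\omega^+))$ is a centered Gaussian with variance at most $d\sum_j2^j4^{-j}\le d$. There are at most $(K+1)^N$ assignments, so the expected maximum of these variables is at most $\sqrt{2dN\log(K+1)}$. Also, $\mathbb E\max_x|g_x|^2\le d+N\sqrt{2d}$. Substituting in (13) gives
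$$\Phi(1/2)\le\psi(1/8)+10d+O_K(\sqrt d)\le\psi(1/8)+11d .$$

**Conclusion.** Three applications of Step 1 give $\psi(1/8)\le\psi(1)+3d$. Together with Steps 2 and 3, this proves (10). By (9) and (8),
$$U(h)\le20sd\le\frac{80H}{\gamma K}\le\frac{201H}K$$
for every $h$. Lemma 6 now gives part 3. ∎

## 5. Proof of Proposition 4

For each $j=1,\dots,K$, take $2^j$ pairs of points, each point having mass $4^{-j}/2$. Put the remaining mass $2^{-K}$ on one extra point. Let $F$ consist of the indicators of the sets that contain exactly one point from each pair and omit the extra point. For $T=0$ we have $V=F$.

Fix $f^*\in F$. Switching its choice in a pair of level $j$ increases $\|f-f^*\|^2$ by $4^{-j}$. It changes $Z$ by $2^{-j}g$, where the standard Gaussians $g$ are independent across pairs. Hence $H=\gamma K$, with $\gamma=1/\sqrt{2\pi}$.

The targets in the proposition correspond to $h=2tf^*$ with $t=\sqrt n\lambda_n\ge0$. For this $h$ we have $m_h(f)=t\|f-f^*\|^2$. Put $y_j=t2^{-j}$. Optimizing separately in each pair gives
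$$\begin{aligned}U(h)&=2\sum_{j=1}^K\mathbb E\big[(g-y_j/2)_+-(g-y_j)_+\big]\le\sum_{j=1}^Ky_j\,\mathbb P(g>y_j/2)\\ &\le4\sum_{j=1}^K\int_{y_j/4}^{y_j/2}\mathbb P(g>z)\,dz\le4\gamma=\frac{4H}K .\end{aligned}$$
The last inequality holds because the intervals of integration have disjoint interiors. Lemma 6 completes the proof. ∎
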